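\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage[parfill]{parskip}
\usepackage{mathtools,amssymb,amsthm,tikz-cd}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\Kcal}{\mathcal{K}}
\newcommand{\afrak}{\mathfrak{a}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\ub}{\mathbf{u}}
\newcommand{\wb}{\mathbf{w}}
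\newcommand{\eb}{\mathbf{e}}
\newcommand{\fb}{\mathbf{f}}
\newcommand{\qq}{\mathbf{q}}
\newcommand{\tu}{\underline{\tau}}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\N}{N}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\vol}{vol}

\title{\large Kudla--Millson lift of non-compact cycles and diagonal restriction\\ of Eisenstein series of higher weight and genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We integrate the Kudla--Millson theta series of any genus over the cycle attached to any reductive subgroup of the right dimension. The integrand is always rapidly decreasing. If the subgroup comes from a totally real field $F\neq\Q$, the integral is a holomorphic modular form, whose Fourier coefficients are intersection numbers plus boundary terms. We compute all coefficients in two families. A split torus gives the diagonal restrictions of Hilbert--Eisenstein series of every weight, together with their Rankin--Cohen brackets. An orthogonal group over $F$, of any Witt index, gives Hilbert--Siegel Eisenstein series. The case of genus one and weight one is a theorem of Branchereau.
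\end{abstract}

\tableofcontents

\section{Introduction}

Darmon, Pozzi and Vonk \cite[Theorem A]{DPV} found that a weight one Eisenstein series over a real quadratic field becomes, on the diagonal, a generating series of intersection numbers of geodesics. Branchereau \cite{Br1} extended this to a totally real field $F$ of degree $N$. He embeds $F^\times$ in an orthogonal group of signature $(N,N)$ and attaches a non-compact cycle $C\otimes\psi$ to a totally odd Hecke character $\psi$. Up to the normalization of the intersection numbers, his main theorem reads
\begin{equation}\label{eq:source}
E(\tau,\dots,\tau,\phi_f,\psi)=\zeta_f(\varphi_1,\psi^{-1},0)+\zeta_f(\varphi_2,\psi,0)+\sum_{n>0}\langle C_n(\varphi_f),C\otimes\psi\rangle e^{2\pi in\tau}.
\end{equation}
Here $E$ has parallel weight one, $\phi_f$ is a partial Fourier transform of a Schwartz function $\varphi_f$, and one of the restrictions $\varphi_1,\varphi_2$ of $\varphi_f$ to the two isotropic lines is assumed to vanish.

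The theorem of Kudla and Millson \cite{KM2} concerns compact cycles. Three obstacles to extending it are listed in \cite{Br1}: divergence of the integral, failure of holomorphy, and the definition of intersection numbers. They are overcome there for one torus, by explicit computation. We treat them for all cycles coming from reductive subgroups, in every genus. We then extend \eqref{eq:source} to higher weight and to higher genus.

\paragraph{Reductive cycles.}
Let $V$ be a non-degenerate quadratic space of dimension $m$ over $F$, with signature $(p_\sigma,q_\sigma)$ at the real place $\sigma$. Let $X$ be $V$ viewed over $\Q$ with the trace form, and let $\D$ be the symmetric space of $\SO(X)$. For $g\geq1$ and $\varphi_f\in\Scal(X(\A_f)^g)$, the Kudla--Millson theta series $\Theta_{KM}(\tau,\varphi_f)$ is a closed form of degree $g\sum q_\sigma$ on $\D$, depending on a point $\tau$ of the Siegel half-space $\HH_g$. Its Fourier coefficients are dual to special cycles $C_n(\varphi_f)$, with $n\in\Sym_g(\Q)$.

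A connected reductive $F$-subgroup $H\subset\SO(V)$ has a symmetric space $\D_H\subset\D$. Let $\Gamma$ be a torsion-free arithmetic subgroup of $H(F)$ that lies in the identity component of $H(F\otimes\R)$ and fixes $\varphi_f$. We call $C=\Gamma\backslash\D_H$ a \emph{reductive cycle} if $\dim C=g\sum q_\sigma$. It may have infinite volume. Examples are given by the torus of \cite{Br1}, by orthogonal and unitary groups of signature $(g,q)$, and, for $g=1$, by any adjoint group acting on its Lie algebra with minus the Killing form.

We call $\x\in V^g$ a \emph{boundary vector} if $\lim_{t\to0}\lambda(t)\x$ exists for some non-trivial cocharacter $\lambda$ of $H$ defined over $F$. The other vectors are \emph{interior}. In \cite{Br1} the boundary vectors form the two isotropic lines.

\begin{mainthm}\label{thmA}
Let $C$ be a reductive cycle and let $\varphi_f$ be any $\Gamma$-invariant Schwartz function.
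\begin{enumerate}
\item The restriction of $\Theta_{KM}(\tau,\varphi_f)$ to $C$ is rapidly decreasing. In particular, its integral converges absolutely.
\item If $F\neq\Q$, this integral is the diagonal restriction of a holomorphic Hilbert--Siegel modular form of genus $g$ and parallel weight $m/2$.
\item The part of the intersection of $C_n(\varphi_f)$ with $C$ that comes from interior vectors is compact. If $\langle C_n(\varphi_f),C\rangle^\circ$ is its topological intersection number, then
\[
\int_C\Theta_{KM}(\tau,\varphi_f)=\sum_n\Bigl(\langle C_n(\varphi_f),C\rangle^\circ+b_n\Bigr)e^{2\pi i\tr(n\tau)}.
\]
The term $b_n$ is linear in $\varphi_f$ and involves only its values on the boundary vectors of norm $n$. If $F\neq\Q$, it is independent of $\tau$ and vanishes unless $n\geq0$.
\end{enumerate}
\end{mainthm}

Part (2) is false for $F=\Q$, by an example of Funke \cite{Fu}. The terms $b_n$ cannot be omitted, even when $C_n(\varphi_f)$ and $C$ are disjoint, and fields with a complex place give only zero; see Remarks \ref{rmk:boundary} and \ref{rmk:complex}. We have no closed formula for $b_n$ for a general $H$. We do determine every coefficient in the next two theorems.

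\paragraph{Higher weight.}
Let $V=F^2$ with the form $Q(x,x')=xx'$, let $H=\mathbb{G}_m$, and let $C=\Gamma\backslash\R_{>0}^N$. A $\Gamma$-invariant harmonic polynomial $P$ on $X_\R$ gives a cycle with coefficients $C\otimes P$, as in \cite{FM1}. Up to exchanging $x$ and $x'$, such polynomials are spanned by
\[
P(x,x')=\N(x)^{k-1}R(x_1x_1',\dots,x_Nx_N'),
\]
where $k\geq1$ and $R$ is the symbol of a Rankin--Cohen operator in weight $k$. Let $E_k(\tu,\varphi_f)$ be the Hilbert--Eisenstein series of parallel weight $k$ defined in \eqref{eq:Ek}. Put $\varphi_1=\varphi_f(\cdot,0)$, $\varphi_2=\varphi_f(0,\cdot)$ and
\[
\zeta_k(\varphi_i,s)=\sum_{x\in F^\times/\Gamma}\varphi_i(x)\sgn\N(x)^k\,|\N(x)|^{-s}.
\]

\begin{mainthm}\label{thmB}
Suppose that $(N,k)\neq(1,2)$. For every $\varphi_f$ and every $P$ as above,
\begin{multline*}
R\Bigl(\frac1{2\pi i}\frac{\partial}{\partial\tau_1},\dots,\frac1{2\pi i}\frac{\partial}{\partial\tau_N}\Bigr)E_k(\tu,\varphi_f)\Big|_{\tu=(\tau,\dots,\tau)}\\
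=\frac{R(0)}{2^N}\Bigl(\zeta_k(\varphi_1,1-k)+\delta_{k,1}\zeta_1(\varphi_2,0)\Bigr)+\sum_{n>0}\langle C_n(\varphi_f),C\otimes P\rangle e^{2\pi in\tau}.
\end{multline*}
This is a holomorphic modular form of weight $N+\deg P$.
\end{mainthm}

For $P=1$ this is \eqref{eq:source}, with no condition on $\varphi_1$ or $\varphi_2$; see Remark \ref{rmk:compare}. The Fourier expansion of $E_k$ itself goes back to Hecke and Kloosterman. The theorem gives it a geometric meaning.

\paragraph{Higher genus.}
Now let $V$ have signature $(p,q)$ at every real place, with $q\geq2$ even, and let $H=\SO(V)$. Let $C_K$ be the adelic locally symmetric space of $H$ at a small level $K$, and let $\Omega$ be the Euler form of the tautological bundle. The components of $C_n(\varphi_f)\cap C_K$ may be non-compact and of excess dimension. We count them by the excess intersection formula, which gives explicit rational multiples of their Euler characteristics; see \eqref{eq:excess}. Let $E^{(g)}(\tu,\varphi_f)$ be the Hilbert--Siegel Eisenstein series of genus $g$ and parallel weight $m/2$ attached to $\varphi_f$.

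\begin{mainthm}\label{thmC}
Suppose that $F\neq\Q$. For every $1\leq g\leq p$, every $\varphi_f$ and every Witt index of $V$,
\begin{align*}
\Bigl(\int_{C_K}\Omega^p\Bigr)E^{(g)}(\tau,\dots,\tau,\varphi_f)&=\int_{C_K}\Theta_{KM}(\tau,\varphi_f)\wedge\Omega^{p-g}\\
&=\sum_{n\geq0}\langle C_n(\varphi_f),C_K\cap\Omega^{p-g}\rangle e^{2\pi i\tr(n\tau)}.
\end{align*}
The integrals converge absolutely and $\int_{C_K}\Omega^p\neq0$. The corresponding identities hold on all of $\HH_g^N$.
\end{mainthm}

The first equality is a Siegel--Weil formula. Weil's convergence condition asks that the Witt index $r$ satisfy $r=0$ or $m-r>g+1$. For $q=2$ and $g=p$ it fails whenever $C_K$ is non-compact. For general Schwartz functions one must then regularize the theta integral \cite{KR,GQT}. Here no regularization and no correction term is needed.

\paragraph{Earlier work.}
Anisotropic maximal tori are treated in \cite{Br3}, where it is also pointed out that tori are too small to give cycles in higher genus. In \cite{Br4}, Branchereau integrates the theta series along the centre of $\GL_N\subset\SO(N,N)$ and proves convergence for all $\varphi_f$. This essentially removes the vanishing hypothesis from \eqref{eq:source}, in genus one and weight one. Diagonal restrictions also occur as toric periods of the Eisenstein classes of \cite{BCG}. For non-compact geodesics with coefficients over $\Q$, see \cite{FM3}.

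For $q=2$ and compact quotients, Theorem \ref{thmC} is due to Kudla, see \cite{Ku1} and \cite[Proposition 2.2]{Ku3}. The latter paper sets the non-compact case aside. The convergent case of genus one over $\Q$ is in \cite{Ku2}. The holomorphy of $E^{(g)}$, which we obtain again along the way, is due to Shimura \cite{Sh2,Sh3}.

\paragraph{A seesaw and two real places.}
All three theorems rest on the seesaw
\[
\begin{tikzcd}
\SO(X) \arrow[dash,dr] & \Sp_{2g}(F)\\
H \arrow[dash,u] \arrow[dash,ur] & \Sp_{2g}(\Q). \arrow[dash,u]
\end{tikzcd}
\]
To study the theta series at infinity we use Poisson summation along an isotropic subspace and the orthogonality of Hermite polynomials. This technique is due to Funke \cite{Fu} and Funke--Millson \cite{FM2}, and rapid decay in signature $(1,2)$ is in \cite{Fu,BF}. The new observation is that the main term is killed by contraction with a tangent vector of $C$, so it vanishes in top degree on $C$. This happens at each real place separately. One place gives convergence, and a second one gives holomorphy, much as in the simple trace formula.

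\section{Preliminaries}

\paragraph{Notation.}
We write $\N$ for the norm of $F/\Q$, and also for the product of the coordinates of a vector indexed by the real places. The bilinear form on $V$ is $(\,,\,)$. For $\x=(x_1,\dots,x_g)$ we put $Q(\x)=\frac12((x_i,x_j))$, and we call $\tr_{F/\Q}Q(\x)\in\Sym_g(\Q)$ the \emph{norm} of $\x$. For $\tu=(\tau_\sigma)\in\HH_g^N$ we write $v_\sigma=\operatorname{Im}\tau_\sigma$ and $\qq^T=\exp(2\pi i\sum_\sigma\tr(T_\sigma\tau_\sigma))$.

\paragraph{Hermite polynomials.}
Define $h_k$ by $\sum_kh_k(y)r^k/k!=e^{ry-r^2/4\pi}$. Equivalently, $h_k(y)e^{-\pi y^2}=(-2\pi)^{-k}\partial_y^ke^{-\pi y^2}$. The generating function gives
\begin{equation}\label{eq:hermite}
\int_\R h_k(x+x')e^{-\pi x^2}e^{2\pi ixy}\,dx=(x'+iy)^ke^{-\pi y^2}.
\end{equation}
In particular $\int_\R h_k(x)e^{-\pi x^2}dx=0$ for $k\geq1$.

\paragraph{Lattice sums.}
Let $Z=\bigoplus Z_j$ be a decomposition of a rational vector space, and fix $\varphi_f\in\Scal(Z(\A_f))$. Let $b$ act on $Z_{j,\R}$ by a scalar $b_j>0$. For $f\in\Scal(Z_\R)$ put
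\[
\theta(f,b)=\sum_{x\in Z}\varphi_f(x)f(b^{-1}x),\qquad D(b)=\prod_j\max(1,b_j)^{\dim Z_j}.
\]

\begin{lem}\label{lem:poisson}
Let $B>0$. The following bounds are uniform in $b$, in $L\geq1$, and in $f$ in a bounded subset of $\Scal(Z_\R)$.
\begin{enumerate}
\item The sum of the absolute values of the terms of $\theta(f,b)$ is $O(D(b))$. Those $x$ having a non-zero component in some $Z_j$ with $b_j\leq L^{-1}$ contribute $O(L^{-B}D(b))$ to it.
\item Group the $Z_j$ as $Z=U\oplus W\oplus U'$. Suppose that $b_j\geq L$ on $U$, that $b_j\leq L^{-1}$ on $U'$, and that $\int_{U_\R}f(u+w)\,du=0$ for all $w\in W_\R$. Then $\theta(f,b)=O(L^{-B}D(b))$.
\end{enumerate}
\end{lem}

\begin{proof}
On $Z$, the function $\varphi_f$ is bounded and supported on a lattice $\bigoplus\Lambda_j$. For $M$ large, $\sum_{x\in\Lambda_j}(1+|x|/b_j)^{-M}$ is $O(\max(1,b_j)^{\dim Z_j})$. Without the term $x=0$ it is $O(b_j^M)$. This proves (1).

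In (2), part (1) disposes of the terms with a non-zero component in $U'$. We may assume that $\varphi_f$ is the characteristic function of a coset of a lattice adapted to the decomposition. Poisson summation along $U$ turns the remaining terms into $\det(b|U)\sum_{\xi,w}c(\xi,w)\hat f(b\xi,b^{-1}w)$. Here $\hat f$ is the partial Fourier transform, and $c$ is bounded and supported on a fixed lattice. The terms with $\xi=0$ vanish by hypothesis. The others are bounded as in (1).
\end{proof}

\paragraph{Symmetric spaces and reduction theory.}
Let $\D_\sigma$ be the space of maximal negative subspaces of $V_\sigma$, and let $\D$ be that of $X_\R=\bigoplus V_\sigma$. Put $\D_V=\prod\D_\sigma\subset\D$. Let $G=\prod G_\sigma$ be the identity component of $H(F\otimes\R)$. By \cite{Mo} there is $z_0\in\D_V$ whose Cartan involution preserves $G$. We put $\D_H=Gz_0=\prod\D_{H,\sigma}$ and fix an orientation of it. Its tangent space at $z_0$ is the $(-1)$-eigenspace $\bigoplus\p_\sigma$ of the involution on $\operatorname{Lie}G$.

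Let $S$ be a maximal $F$-split torus of $H$. Let $\afrak=X_*(S)\otimes\R$, embedded diagonally in $\operatorname{Lie}G$, and fix a norm on it. After moving $z_0$ in its orbit we may assume that $\afrak\subset\bigoplus\p_\sigma$. Every component $Y_\sigma$ of a non-zero $Y\in\afrak$ is then a non-zero element of $\p_\sigma$.

By reduction theory \cite{Bo1}, there are a finite set $\Xi\subset H(F)\cap G$ and a compact set $\Kcal\subset\D_H$ such that each point of $\Gamma\backslash\D_H$ is represented by
\begin{equation}\label{eq:reduction}
z=\xi\exp(Y)z',\qquad \xi\in\Xi,\quad Y\in\afrak,\quad z'\in\Kcal.
\end{equation}
Indeed, an element $\omega a$ of a Siegel set equals $a(a^{-1}\omega a)$, and the second factor stays bounded. We call a form \emph{rapidly decreasing} if its norm at the points \eqref{eq:reduction} is $O(e^{-B|Y|})$ for every $B$. Such a form is integrable, since volumes of balls grow at most exponentially.

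We use Stokes' theorem in the following form. On a complete oriented Riemannian manifold, $\int d\eta=0$ whenever $\eta$ and $d\eta$ are integrable. This follows by using cut-off functions with bounded gradient.

\section{The Kudla--Millson form along isotropic subspaces}

\paragraph{The Kudla--Millson form.}
Consider a real quadratic space of signature $(p,q)$. Let $\Ecal$ be the tautological bundle on its symmetric space, with fibre $z$ at $z$, metric $-(\,,\,)$ and a fixed orientation. Projecting a vector $x$ to $z$ defines a section $s_x$ of $\Ecal$. A $g$-tuple $\x$ defines a section $s_\x$ of $\Ecal^g$, with zero locus $\D_\x=\{z: z\perp\x\}$. The Siegel majorant is
\begin{equation}\label{eq:majorant}
\|\x\|_z^2=2\tr Q(\x)+2|s_\x(z)|^2.
\end{equation}

Let $\Th$ be the Mathai--Quillen form of $\Ecal^g$ \cite{MQ}. It is closed and has integral $1$ on the fibres. It is invariant under bundle automorphisms preserving the metric, connection and orientation. Its coefficients are polynomials times $e^{-2\pi|y|^2}$ in the fibre variable $y$. Put $\varphi^0(\x)=s_\x^*\Th=\varphi^0(x_1)\wedge\dots\wedge\varphi^0(x_g)$. By \cite{Br2}, $e^{-2\pi\tr Q(\x)}\varphi^0(\x)$ is the form of Kudla and Millson \cite{KM1,KM2}, up to a constant. We use two of its properties.

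First, it has weight $(p+q)/2$ under the maximal compact subgroup of the metaplectic group. Second, it is given by an explicit formula. Choose an orthonormal basis $\eb_\alpha$ of $z^\perp$ and an oriented orthonormal basis $\fb_\mu$ of $z$. View tangent vectors at $z$ as elements $Y$ of the orthogonal Lie algebra that exchange $z$ and $z^\perp$. Put $\omega_{\alpha\mu}(Y)=(Y\eb_\alpha,\fb_\mu)$ and $x_\alpha=(x,\eb_\alpha)$. Then at $z$ we have
\begin{equation}\label{eq:KM}
\varphi^0(x)=e^{-2\pi|s_x(z)|^2}\sum_{\alpha_1,\dots,\alpha_q}\ \prod_{\alpha=1}^ph_{n_\alpha}(\sqrt2x_\alpha)\ \omega_{\alpha_11}\wedge\dots\wedge\omega_{\alpha_qq},
\end{equation}
where $n_\alpha$ is the number of $\mu$ with $\alpha_\mu=\alpha$.

For $\tau\in\HH_g$ with imaginary part $v$, put $\varphi(\x,\tau)=\varphi^0(\x v^{1/2})e^{2\pi i\tr(Q(\x)\tau)}$. At $z$ we expand it as $\sum_If_I(\x)\omega_I$. Here $I$ runs over sets of pairs $(\alpha,\mu)$ in which each $\mu$ occurs exactly $g$ times, and the $f_I$ are Schwartz functions. We say that $I$ \emph{meets row $\alpha$} if it contains some $(\alpha,\mu)$.

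\begin{lem}\label{lem:rows}
Let $U$ be a totally isotropic subspace of dimension $l$. Choose the basis so that $\eb_1,\dots,\eb_l$ span the projection of $U$ to $z^\perp$. If $I$ meets one of the first $l$ rows, then
\[
\int_{U^g}f_I(\ub+\wb)\,d\ub=0\qquad\text{for all }\wb\in(U^\perp)^g.
\]
\end{lem}

\begin{proof}
We have $Q(\ub+\wb)=Q(\wb)$, and right multiplication by $v^{1/2}$ preserves $U^g$ and $(U^\perp)^g$. So it suffices to treat the coefficients of $\varphi^0$.

Let $U^+\subset z^\perp$ and $U^-\subset z$ be the projections of $U$, and let $W=(U^+\oplus U^-)^\perp$. Then $U^\perp=U\oplus W$, so we may assume that $\wb\in W^g$. Let $x=u+w$ with $u\in U$ and $w\in W$. For $\alpha\leq l$ we have $x_\alpha=u_\alpha$, and these are coordinates on $U$. For $\alpha>l$ we have $x_\alpha=w_\alpha$. As $u$ is isotropic,
\[
|s_x(z)|^2=\sum_{\alpha\leq l}u_\alpha^2+|s_w(z)|^2.
\]
Hence the integral of each term of \eqref{eq:KM} is a product of integrals in one variable. A term of $\varphi^0(x_1)\wedge\dots\wedge\varphi^0(x_g)$ that contributes to $\omega_I$ has a factor $\int_\R h_n(\sqrt2u)e^{-2\pi u^2}du$ with $n\geq1$. This factor is zero.
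\end{proof}

\paragraph{Theta series and special cycles.}
We apply this to $X_\R$. On $\D_V$ the bundle $\Ecal$ splits as $\bigoplus\Ecal_\sigma$, and $\varphi^0(\x)=\pm\bigwedge_\sigma\varphi_\sigma^0(\x_\sigma)$ with a fixed sign. With the same sign, put
\[
\varphi(\x,\tu)=\pm\bigwedge_\sigma\varphi_\sigma(\x_\sigma,\tau_\sigma),\qquad
\Theta(\tu,\varphi_f)=\sum_{\x\in V^g}\varphi_f(\x)\varphi(\x,\tu).
\]
This is a theta series for the Weil representation over $F$. It therefore transforms with parallel weight $m/2$ under a congruence subgroup of $\Sp_{2g}(F)$, with the theta multiplier if $m$ is odd. Its value at $\tu=(\tau,\dots,\tau)$ is the restriction of $\Theta_{KM}(\tau,\varphi_f)$ to $\D_V$. We write
\[
\Theta_{KM}(\tau,\varphi_f)=\sum_n\Theta_n(v)e^{2\pi i\tr(n\tau)},\qquad
\Theta_n(v)=\sum_{\x\text{ of norm }n}\varphi_f(\x)\varphi^0(\x v^{1/2}).
\]

The special cycle $C_n(\varphi_f)$ is the sum of the $\D_\x$ over the $\x$ of norm $n$, with weights $\varphi_f(\x)$, taken modulo an arithmetic group. Each $\D_\x$ carries the pullback of the Thom class by $s_\x$. For singular $n$ this includes the usual power of the Euler class. The intersection of $C_n(\varphi_f)$ with $C$ is the disjoint union of the spaces $\Gamma_\x\backslash(\D_\x\cap\D_H)$, for $\x$ modulo $\Gamma$. When such a space is compact, its intersection number is the number of zeros of $s_\x$ on $\Gamma_\x\backslash\D_H$, counted with signs after a generic compactly supported perturbation.

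\section{Integral of $\Theta_{KM}$ over a reductive cycle}

Let $C$ be a reductive cycle. If $\dim\D_{H,\sigma}<gq_\sigma$ for some $\sigma$, then $\varphi(\x,\tu)$ restricts to zero on $\D_H$, and Propositions \ref{prop:decay} and \ref{prop:hol} below are trivial. Until the end of the proof of Proposition \ref{prop:hol} we therefore assume that $\dim\D_{H,\sigma}=gq_\sigma$ for all $\sigma$.

\paragraph{Vanishing of the main term.}
Let $V=\bigoplus V_\chi$ be the weight decomposition under $S$. There are finitely many weights. So there is $\epsilon>0$ such that every set of weights spanning $\afrak^*$ satisfies $\max|\chi(Y)|>\epsilon|Y|$ for all $Y\neq0$. Given $Y\neq0$ in $\afrak$, put
\[
U=\bigoplus_{\chi(Y)>\epsilon|Y|}V_\chi,\qquad W=\bigoplus_{|\chi(Y)|\leq\epsilon|Y|}V_\chi,\qquad U'=\bigoplus_{\chi(Y)<-\epsilon|Y|}V_\chi.
\]
Then $U$ is totally isotropic and $U^\perp=U\oplus W$. Only finitely many such decompositions occur.

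\begin{lem}\label{lem:cusp}
For every place $\sigma$ and every $\wb\in(U_\sigma^\perp)^g$, the form $\int_{U_\sigma^g}\varphi_\sigma(\ub+\wb,\tau_\sigma)\,d\ub$ restricts to zero on $\D_{H,\sigma}$.
\end{lem}

\begin{proof}
The weights of $W$ do not span $\afrak^*$, so some non-zero $Y'\in\afrak$ kills $W$. Thus $Y'_\sigma U_\sigma^\perp\subset U_\sigma$.

Choose a basis at $z_{0,\sigma}$ as in Lemma \ref{lem:rows}, with $l=\dim U$. For $\alpha>l$ the vector $\eb_\alpha$ lies in $U_\sigma^\perp$. Hence $Y'_\sigma\eb_\alpha$ lies in the isotropic space $U_\sigma$. It also lies in the negative space $z_{0,\sigma}$, because $Y'_\sigma\in\p_\sigma$. So it is zero, and $\omega_{\alpha\mu}(Y'_\sigma)=0$ for all $\alpha>l$. By Lemma \ref{lem:rows}, our form involves only these $\omega_{\alpha\mu}$. Its restriction to $\D_{H,\sigma}$ has top degree and is killed by contraction with the non-zero tangent vector $Y'_\sigma$. It therefore vanishes at $z_{0,\sigma}$, for every $\wb$.

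The non-negative eigenspaces of $\operatorname{ad}Y_\sigma$ span a parabolic subalgebra of $\operatorname{Lie}G_\sigma$. The corresponding connected group preserves $U_\sigma$ and $U_\sigma^\perp$, and is transitive on $\D_{H,\sigma}$. Since $h^*\varphi_\sigma(\x,\tau_\sigma)=\varphi_\sigma(h^{-1}\x,\tau_\sigma)$, the restriction vanishes everywhere.
\end{proof}

\begin{prop}\label{prop:decay}
The form $\Theta(\tu,\varphi_f)$ and its derivatives in $\tu$ are rapidly decreasing on $C$, locally uniformly in $\tu$.
\end{prop}

\begin{proof}
Let $f_{z'}(\x)$ be the coefficient of $\varphi(\x,\tu)|_{\D_H}$ at $z'$ with respect to the invariant volume form. For $z'\in\Kcal$ and $\tu$ in a compact set, these functions form a bounded subset of the Schwartz space. The coefficient of $\Theta$ at the point \eqref{eq:reduction} is
\[
\sum_{\x}\varphi_f(\xi\x)f_{z'}(\exp(-Y)\x).
\]
By Lemma \ref{lem:cusp} we can apply Lemma \ref{lem:poisson}(2) to $U^g\oplus W^g\oplus U'^g$, with $b=\exp Y$ and $L=e^{\epsilon|Y|}$. As $D(b)\leq e^{c|Y|}$ for a constant $c$, the claim follows. The vanishing in Lemma \ref{lem:cusp} holds for all $\tu$, so it persists after differentiation in $\tu$.
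\end{proof}

\paragraph{Holomorphy.}

\begin{prop}\label{prop:hol}
If $N\geq2$, then $\int_C\Theta(\tu,\varphi_f)$ is a holomorphic Hilbert--Siegel modular form of parallel weight $m/2$.
\end{prop}

\begin{proof}
Fix a place $\sigma$, and let $\bar\partial$ be the derivative in one entry of $\bar\tau_\sigma$. In $\varphi_\sigma(\x_\sigma,\tau_\sigma)$ it acts only on the pullback of the closed form $\Th$ by the family of sections $s_{\x_\sigma}v_\sigma^{1/2}$. Cartan's formula gives $\bar\partial\varphi_\sigma=d\eta_\sigma$, where $\eta_\sigma$ is obtained by contracting $\Th$ with the derivative of the family before pulling back. This is the transgression of \cite{KM2}. The form $\eta_\sigma$ is equivariant, and its coefficients are polynomials times the same Gaussian as those of $\varphi_\sigma$. Hence
\[
\bar\partial\Theta=\pm d\Psi,\qquad\Psi=\sum_\x\varphi_f(\x)\,\eta_\sigma(\x_\sigma,\tau_\sigma)\wedge\bigwedge_{\sigma'\neq\sigma}\varphi_{\sigma'}(\x_{\sigma'},\tau_{\sigma'}).
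\]

There is at least one place $\sigma'\neq\sigma$. Apply Lemma \ref{lem:cusp} at that place. It shows that every coefficient of the restriction of $\eta_\sigma\wedge\bigwedge\varphi_{\sigma'}$ to $\D_H$ satisfies the hypothesis of Lemma \ref{lem:poisson}(2). So $\Psi$ is rapidly decreasing on $C$, by the proof of Proposition \ref{prop:decay}. The form $d\Psi=\pm\bar\partial\Theta$ is rapidly decreasing too, and Stokes' theorem gives $\bar\partial\int_C\Theta=0$.

The transformation law is inherited from $\Theta$. Holomorphy at the cusps follows from the Koecher principle.
\end{proof}

\paragraph{The interior vectors.}
Let $\Theta_n^\circ(v)$ be the part of $\Theta_n(v)$ indexed by interior vectors.

\begin{prop}\label{prop:interior}
The part of $C_n(\varphi_f)\cap C$ indexed by interior vectors is compact. The form $\Theta_n^\circ(v)$ is integrable on $C$, with integral $\langle C_n(\varphi_f),C\rangle^\circ$.
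\end{prop}

\begin{proof}
Let $\x$ be interior and $\xi\in\Xi$. The set of $Y\in\afrak$ with $\chi(Y)\geq0$ for all weights $\chi$ occurring in $\xi^{-1}\x$ is a rational cone. It contains no non-trivial cocharacter, so it is zero. There are finitely many sets of weights. Hence there is $\epsilon'>0$, independent of $\x$, such that for each $Y\neq0$ some weight occurring in $\xi^{-1}\x$ has $\chi(Y)\leq-\epsilon'|Y|$.

This has two consequences for the interior vectors in the support of $\varphi_f$. First, by Lemma \ref{lem:poisson}(1), the sum of $e^{-c\|\x\|_z^2}$ over these vectors is rapidly decreasing on $C$, for any $c>0$. Second, a bound on $\|\x\|_z$ at a point \eqref{eq:reduction} bounds $Y$, and then leaves only finitely many $\x$. By \eqref{eq:majorant}, the pairs $(\x,z)$ with $\x$ interior of norm $n$ and $|s_\x(z)|\leq M$ therefore form a compact set modulo $\Gamma$, for every $M$. The case $M=0$ is the first claim.

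Let $m_t$ be multiplication by $t$ on $\Ecal^g$, and let $\mathcal R$ be the radial vector field. Away from the zero section we have $\Th=d\beta$, where
\[
\beta=-\int_1^\infty m_t^*(\iota_{\mathcal R}\Th)\frac{dt}{t}.
\]
Choose a smooth radial function $\rho$ that is $0$ near the zero section and $1$ outside the unit disc bundle. Then $\Th_c=\Th-d(\rho\beta)$ is an invariant Thom form supported in the unit disc bundle. The forms $\Th$, $\rho\beta$ and $d(\rho\beta)$ have Gaussian decay in the fibres, and $|\nabla s_\x|=O(\|\x\|_z)$. So for fixed $n$ and $v$, their pullbacks by $s_{\x}v^{1/2}$ are $O(e^{-c\|\x\|_z^2})$ for some $c>0$. Their sums over the interior vectors are thus integrable on $C$.

By Stokes' theorem we may replace $\Th$ by $\Th_c$ in $\int_C\Theta_n^\circ(v)$. The integrand then has compact support. Since $v^{1/2}$ preserves the orientation of $\Ecal^g$, its integral is the weighted signed count of zeros of the $s_\x$.
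\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Parts (1) and (2) are Propositions \ref{prop:decay} and \ref{prop:hol}. The Fourier coefficient $\Theta_n(v)$ is an integral of $\Theta_{KM}$ over a compact set of values of $\tau$, so it is rapidly decreasing. Put $b_n=\int_C(\Theta_n(v)-\Theta_n^\circ(v))$. This involves only the boundary vectors of norm $n$, and Proposition \ref{prop:interior} gives the expansion. The last assertion follows from (2), because $\langle C_n(\varphi_f),C\rangle^\circ$ is independent of $v$ and vanishes unless $n\geq0$.
\end{proof}

\begin{rmk}\label{rmk:complex}
Suppose that $F$ had a complex place. On the corresponding factor of $\D_V$ we can take $\fb_\alpha=i\eb_\alpha$, and then $\omega_{\alpha\mu}=-\omega_{\mu\alpha}$. For every $y$, the forms $\sum_\alpha y_\alpha\omega_{\alpha\mu}$ are then linearly dependent, so their wedge product vanishes as a polynomial in $y$. Formula \eqref{eq:KM} is obtained from this polynomial by replacing monomials with Hermite polynomials. So the Kudla--Millson form restricts to zero.
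\end{rmk}

\section{Eisenstein series of higher weight}

Let $V=F^2$ with $Q(x,x')=xx'$, and let $t\in H=\mathbb{G}_m$ act by $(tx,t^{-1}x')$. Then $\D_H=\R_{>0}^N$, and $\Gamma$ has finite index in the group of totally positive units.

\paragraph{Cycles with coefficients.}
In a suitable frame, the section $s_\x$ has components $(x'_\sigma t_\sigma-x_\sigma/t_\sigma)/\sqrt2$. We orient $\Ecal$ by this frame and $C$ by $d^\times t=\prod dt_\sigma/t_\sigma$. For $\x\neq0$, the section has a zero exactly when $xx'\gg0$. The zero is then unique and transversal, with sign $\sgn\N(x)$. In a cycle with coefficients, $\D_\x$ carries a tensor power of $\x$, which pairs with a harmonic polynomial $P$ to give $P(\x)$. Thus for $n>0$ we have
\begin{equation}\label{eq:coefficients}
\langle C_n(\varphi_f),C\otimes P\rangle=\sum_{\substack{(x,x')\in F^2/\Gamma\\ xx'\gg0,\ \tr_{F/\Q}(xx')=n}}\varphi_f(x,x')\sgn\N(x)\,P(x,x').
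\end{equation}
The sum is finite by Proposition \ref{prop:interior}.

By Dirichlet's unit theorem, a monomial $\prod x_\sigma^{a_\sigma}(x_\sigma')^{b_\sigma}$ is $\Gamma$-invariant exactly when $a_\sigma-b_\sigma$ is independent of $\sigma$. The Laplacian $\sum\partial_{x_\sigma}\partial_{x'_\sigma}$ preserves this difference. For a homogeneous polynomial $R(\nu_1,\dots,\nu_N)$, it kills $\N(x)^{k-1}R(x_1x_1',\dots,x_Nx_N')$ exactly when
\begin{equation}\label{eq:RC}
\sum_\sigma\bigl(\nu_\sigma\partial_{\nu_\sigma}^2+k\partial_{\nu_\sigma}\bigr)R=0.
\end{equation}
This is the Rankin--Cohen condition \cite{Co,Ib}: if it holds, then $R(\partial/\partial\tu)$ followed by diagonal restriction sends Hilbert modular forms of parallel weight $k$ to modular forms of weight $Nk+2\deg R$.

\paragraph{The Eisenstein series as a period.}
For real $x,x'$ put
\[
f_k(x,x';\tau)=(2\sqrt v)^{1-k}\,h_k\bigl(\sqrt v(x+x')\bigr)\,e^{-\pi v(x-x')^2}e^{2\pi ixx'\tau},
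\]
and define
\[
\theta_k(t)=\sum_{(x,x')\in F^2}\varphi_f(x,x')\prod_\sigma f_k(x_\sigma/t_\sigma,x'_\sigma t_\sigma;\tau_\sigma).
\]
By \eqref{eq:KM}, $\theta_1(t)\,d^\times t$ is the form $\Theta(\tu,\varphi_f)$. The integral of $f_k$ along each axis is zero, so $\theta_k$ is rapidly decreasing on $C$ by Lemma \ref{lem:poisson}(2). Hence
\[
E_k(\tu,\varphi_f,s)=\int_C\theta_k(t)\N(t)^{k-1+s}\,d^\times t
\]
is entire in $s$. We write $E_k(\tu,\varphi_f)$ for its value at $s=0$.

From \eqref{eq:hermite} we obtain
\begin{equation}\label{eq:partialFT}
\int_\R f_k(x/t,x't;\tau)e^{2\pi ixy}dx=2^{1-k}i^kv^{-k}t^{k+1}(x'\bar\tau+y)^ke^{-\pi t^2|x'\tau+y|^2/v}.
\end{equation}
Choose a lattice $\Lambda\subset F$ of periods of $\varphi_f$ in the first variable. For $y$ in its trace dual, put
\[
\phi_f(y,x')=\operatorname{covol}(\Lambda)^{-1}\sum_{x\in F/\Lambda}\varphi_f(x,x')e^{-2\pi i\tr_{F/\Q}(xy)},
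\]
and put $\phi_f(y,x')=0$ otherwise. Apply Poisson summation in $x$ and unfold. For $\re s>2-k$, formula \eqref{eq:partialFT} gives
\begin{equation}\label{eq:Ek}
E_k(\tu,\varphi_f,s)=\Bigl(\frac{\Gamma(k+\frac s2)}{(-2\pi i)^k\pi^{s/2}}\Bigr)^N\sum_{(y,x')\in(F^2\setminus0)/\Gamma}\frac{\phi_f(y,x')\,\N(\underline v)^{s/2}}{\N(x'\tu+y)^k\,|\N(x'\tu+y)|^s},
\end{equation}
where $\Gamma$ now acts by scalars. This is Hecke's Eisenstein series of parallel weight $k$.

\begin{lem}\label{lem:orbital}
For real $x,x'$ with $xx'\neq0$,
\[
\int_0^\infty f_k(x/t,x't;\tau)\,t^{k-1}\frac{dt}t=\frac{\sgn x+\sgn x'}2\,x^{k-1}e^{2\pi ixx'\tau}.
\]
\end{lem}

\begin{proof}
For $k=1$, substitute $r=\sqrt v(x't-x/t)$. For $k\geq2$, invert the Fourier transform \eqref{eq:partialFT}. The double integral converges absolutely, and integrating first in $t$ gives
\[
\frac{(k-1)!}{(-2\pi i)^k}\int_\R(x'\tau+y)^{-k}e^{-2\pi ixy}\,dy.
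\]
The residue theorem gives the result.
\end{proof}

\begin{lem}\label{lem:constant}
If $(N,k)\neq(1,2)$, the terms of $\theta_k$ with $xx'=0$ contribute
\[
c_k=2^{-N}\bigl(\zeta_k(\varphi_1,1-k)+\delta_{k,1}\zeta_1(\varphi_2,0)\bigr)
\]
to $E_k(\tu,\varphi_f)$.
\end{lem}

\begin{proof}
Let $\vartheta_1$ and $\vartheta_2$ be the sums over the lines $x'=0$ and $x=0$. Both include the term $c$ at the origin, which is independent of $t$. The terms with $xx'=0$ add up to
\[
(\vartheta_1-c\mathbf 1_{\N(t)<1})+(\vartheta_2-c\mathbf 1_{\N(t)\geq1}).
\]
Each bracket is rapidly decreasing by Lemma \ref{lem:poisson}, so its integral against $\N(t)^wd^\times t$ is entire in $w$. We unfold the first for $\re w<-1$ and the second for $\re w>1$. The results are
\[
\N(\underline v)^{\frac{1-k+w}2}\gamma_k(-w)^N\zeta_k(\varphi_1,-w)-\frac{c'}w,\qquad
\N(\underline v)^{\frac{1-k-w}2}\gamma_k(w)^N\zeta_k(\varphi_2,w)+\frac{c'}w.
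\]
Here $c'$ is $c$ times the volume of the norm one part of $C$, and
\[
\gamma_k(w)=2^{1-k}\int_0^\infty h_k(y)e^{-\pi y^2}y^w\frac{dy}y=\frac{(w-1)\cdots(w-k)}{(4\pi)^k}\,\pi^{\frac{k-w}2}\,\Gamma\Bigl(\frac{w-k}2\Bigr).
\]

Both identities continue to all $w$, and the terms $c'/w$ cancel in the sum. We take $w=k-1$. The formula $\Gamma(\frac12-k)=(-4)^kk!\sqrt\pi/(2k)!$ gives $\gamma_k(1-k)=\frac12$. For $k\geq2$ we have $\gamma_k(k-1)=0$. By Hecke, $\zeta_k(\varphi_i,w)$ is holomorphic apart from at most a simple pole at $w=1$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
By Lemma \ref{lem:poisson}(1), the terms of $\theta_k$ with $xx'\neq0$ can be unfolded and integrated one by one. Lemmas \ref{lem:orbital} and \ref{lem:constant} give
\[
E_k(\tu,\varphi_f)=c_k+\sum_{(x,x')\in F^2/\Gamma,\ xx'\gg0}\varphi_f(x,x')\sgn\N(x)\,\N(x)^{k-1}\qq^{xx'}.
\]
In particular $E_k$ is holomorphic. Apply the differential operator, restrict to the diagonal, and compare with \eqref{eq:coefficients}. By \eqref{eq:RC} the result is modular of weight $Nk+2\deg R=N+\deg P$.
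\end{proof}

\begin{rmk}\label{rmk:compare}
Let the finite id\`eles $t_j$ represent a narrow ray class group through which $\psi$ factors, with a modulus small enough for $\varphi_f$. Integrating over $C\otimes\psi$ amounts to replacing $\varphi_f$ by $\sum_j\psi(t_j)\varphi_f(t_j^{-1}x,t_jx')$. For this function, $E_1$ is the Eisenstein series of \cite{Br1} and $c_1=\zeta_f(\varphi_1,\psi^{-1},0)+\zeta_f(\varphi_2,\psi,0)$. This gives \eqref{eq:source} for all $\varphi_f$. The factor $(-1)^N2^{N-1}\kappa$ of \cite{Br1} is absorbed by our conventions: we orient by the Thom class, we do not identify $\x$ with $-\x$, and we do not divide the adelic cycle by $\{\pm1\}^{N-1}$.
\end{rmk}

\begin{rmk}\label{rmk:boundary}
Boundary terms can occur for $n>0$. Let $V=F^3$ with the form $xx'+w^2$, and keep $H=\mathbb{G}_m$. Let $\Ocal$ be the ring of integers. Choose $\varphi_2$ supported on $\widehat\Ocal$ with $\varphi_2(0)=0$ and $\zeta_1(\varphi_2,0)\neq0$. This is possible because $L(\psi,0)\neq0$ for a ramified totally odd character $\psi$. Take $\varphi_f=\mathbf 1_{M\widehat\Ocal}\otimes\varphi_2\otimes\mathbf 1_{\widehat\Ocal}$ with an integer $M>N$. The integral over $C$ is the product of $E_1$ and $\sum_{w\in\Ocal}\qq^{w^2}$, so its coefficient at $n=N$ is non-zero. On the other hand, if $\varphi_f(\x)\neq0$ and $\D_\x$ meets $\D_H$, then $xx'\gg0$, so $\x$ has norm at least $M$. Thus $C_N(\varphi_f)$ does not meet $C$.
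\end{rmk}

\section{Eisenstein series of higher genus}

In this section $N\geq2$, the space $V$ has signature $(p,q)$ at every place, $p\geq1$, and $q\geq2$ is even. We take $H=\SO(V)$ and $C=\Gamma\backslash\D_V$. This is a reductive cycle for genus $p$. Let $\Omega=\varphi^0(0)$ be the Euler form of $\Ecal$. The tangent space $\bigoplus\operatorname{Hom}(z_\sigma^\perp,z_\sigma)$ is isomorphic to $\Ecal_z^p$. As $q$ is even, this orients $\D_V$ independently of choices.

\paragraph{Excess intersection numbers.}
Let $\x\in V^g$. The space $\D_{V,\x}=\D_V\cap\D_\x$ is empty unless the $F$-span of $\x$ is totally positive definite. If it is empty we put $\iota(\x)=0$. Otherwise let $d$ be the dimension of the span. Then $\D_{V,\x}$ is the symmetric space of $\SO(\x^\perp)$, its normal bundle is $\Ecal^d$, and the excess bundle is $\Ecal^{g-d}$. The excess intersection number with $C\cap\Omega^{p-g}$ is
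\begin{equation}\label{eq:excess}
\iota(\x)\coloneqq\int_{\Gamma_\x\backslash\D_{V,\x}}\Omega^{p-d}=\binom{\lfloor(m-d)/2\rfloor}{q/2}^{-N}\chi(\Gamma_\x\backslash\D_{V,\x}).
\end{equation}

To see the second equality, consider the Grassmannian of oriented $q$-planes in $\R^{m-d}$. The $(p-d)$-th power of its tautological Euler class has degree $2$, since exactly two oriented planes are orthogonal to $p-d$ independent vectors, and both count positively. Its Euler characteristic is twice the binomial coefficient. Now use Hirzebruch proportionality and Harder's Gauss--Bonnet theorem \cite{Ha}. The case $d=0$ also shows that the invariant form $\Omega^p$ is non-zero.

We put $\langle C_n(\varphi_f),C\cap\Omega^{p-g}\rangle=\sum\varphi_f(\x)\iota(\x)$, summed over the $\Gamma$-orbits of vectors of norm $n$.

\paragraph{The Siegel operator.}
For $0\leq g\leq p$ and $\varphi_f\in\Scal(X(\A_f)^g)$, put
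\[
I_g(\tu,\varphi_f)=\int_C\Theta(\tu,\varphi_f)\wedge\Omega^{p-g}.
\]

\begin{prop}\label{prop:phi}
This integral converges absolutely, locally uniformly in $\tu$. For any $\Gamma$-invariant $\varphi_f'\in\Scal(X(\A_f)^{p-g})$,
\[
\lim_{y\to\infty}I_p\bigl(\diag(\tu,iy^21_{p-g}),\varphi_f\otimes\varphi_f'\bigr)=\varphi'_f(0)\,I_g(\tu,\varphi_f).
\]
\end{prop}

\begin{proof}
The integrand on the left is $\Theta(\tu,\varphi_f)\wedge\Theta(iy^21_{p-g},\varphi_f')$. The second factor tends pointwise to $\varphi_f'(0)\Omega^{p-g}$. So it suffices to bound the integrand by an integrable function independent of $y\geq1$. If $V$ is anisotropic, then $C$ is compact and this is clear.

Otherwise write $V=V_0\oplus\bigoplus_{i=1}^r(Fu_i\oplus Fu_i')$, with $V_0$ anisotropic and $(u_i,u_i')$ mutually orthogonal hyperbolic pairs. Let $U_l$ be the span of $u_1,\dots,u_l$. Let $a=(a_1,\dots,a_r)$ multiply $u_i$ by $a_i$ and $u_i'$ by $a_i^{-1}$. Integration over Siegel sets bounds the integral of a function $\phi\geq0$ on $C$ by a constant times
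\begin{equation}\label{eq:siegelset}
\sum_{\xi\in\Xi}\int_{a_1\geq\dots\geq a_r\geq1}\ \sup_{z'\in\Kcal}\phi(\xi az')\prod_{i=1}^ra_i^{-N(m-2i)}\frac{da_i}{a_i}.
\end{equation}
When $m=2r$ we must add the same expression with $u_r$ and $u_r'$ exchanged. It is estimated in the same way.

At $z'$ and at each place, choose the basis $\eb_\alpha$ so that its first $l$ vectors span the projection of $U_{l,\sigma}$, for all $l\leq r$. Expand both theta series in the resulting frame, transported by $\xi a$. The coefficient of their product is $\sum_I\pm\theta_I\theta'_{I^c}$. Here $I$ is a set of triples $(\sigma,\alpha,\mu)$ in which each $(\sigma,\mu)$ occurs $g$ times, and $I^c$ is its complement. The factor $\theta_I$ is a sum as in Lemma \ref{lem:poisson} with $b=a$. The factor $\theta'_{I^c}$ is such a sum with $b=a/y$, for a Schwartz function independent of $y$. Lemmas \ref{lem:poisson} and \ref{lem:rows} give
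\begin{equation}\label{eq:bounds}
\theta_I\ll\prod_ia_i^{Ng},\qquad\text{and}\qquad\theta_I\ll_Ba_l^{-B}\prod_ia_i^{Ng}\quad\text{if $I$ meets a row $\alpha\leq l\leq r$}.
\end{equation}
They also give $\theta'_{I^c}\ll\max(1,a_1/y)^{Nr(p-g)}$.

If $I$ meets the first row, then $\theta_I\theta'_{I^c}\ll_Ba_1^{-B}$ uniformly in $y\geq1$. This is integrable.

Suppose that $I$ does not meet the first row. Then $I^c$ does. We claim that $\theta'_{I^c}$ is bounded uniformly in $y$. For $a_1\leq y$ this is the bound just given. For $a_1\geq y$, apply Lemma \ref{lem:poisson}(2) to $U_1^{p-g}$ with $L=a_1/y$.

It remains to integrate $|\theta_I|$. Put $t_l=a_l/a_{l+1}\geq1$, with $a_{r+1}=1$. With the first bound in \eqref{eq:bounds}, the exponent of $t_l$ in \eqref{eq:siegelset} is
\[
N\sum_{i\leq l}(g-m+2i)=Nl(g+l+1-m).
\]
For $l\leq p-g$ this is at most $Nl(1-q)<0$. So we are done if $r\leq p-g$. Otherwise put $l_0=p-g+1\leq r$, and note that $g\geq1$. The set $I$ meets at least $g$ of the $p$ rows, so it meets one of the first $l_0$. The second bound in \eqref{eq:bounds} then gives a further factor $a_{l_0}^{-B}=\prod_{l\geq l_0}t_l^{-B}$. For large $B$ all the exponents are negative.
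\end{proof}

\begin{prop}\label{prop:allcoeff}
The function $I_g$ is a holomorphic Hilbert--Siegel modular form, and
\[
I_g(\tu,\varphi_f)=\sum_{\x\in\Gamma\backslash V^g}\varphi_f(\x)\,\iota(\x)\,\qq^{Q(\x)}.
\]
\end{prop}

\begin{proof}
By Propositions \ref{prop:hol} and \ref{prop:phi}, $I_g$ is the image of a holomorphic form under the Siegel operator. So $I_g=\sum a_g(T,\varphi_f)\qq^T$, with $T$ totally positive semi-definite. We may shrink $\Gamma$, since this multiplies both sides by the index.

We first reduce to definite $T$. For $\beta\in\GL_g(F)$ we have $\varphi(\x\beta,\tu)=\varphi(\x,\beta\tu\,{}^t\!\beta)$, because $\Th$ is invariant under $\mathrm{O}(g)$ when $q$ is even. Also $\iota(\x\beta)=\iota(\x)$. So we may assume that $T=\diag(T_1,0)$, with $T_1$ totally positive definite of size $d$. Write $\varphi_f$ as a sum of pure tensors, and apply Proposition \ref{prop:phi} in genus $g$ and in genus $d$. This gives $a_g(T,\varphi_f)=a_d(T_1,\varphi_f(\cdot,0))$. The right-hand side of the proposition satisfies the same relation: if $Q(\x)=T$ and $\iota(\x)\neq0$, the last $g-d$ entries of $\x$ are zero.

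The case $g=0$ is trivial, so let $T$ be totally positive definite of size $g\geq1$. There are finitely many $\Gamma$-orbits of $\x$ in the support of $\varphi_f$ with $Q(\x)=T$. For each of them we need
\[
\int_{\Gamma_\x\backslash\D_V}\varphi^0(\x\underline v^{1/2})\wedge\Omega^{p-g}=\int_{\Gamma_\x\backslash\D_{V,\x}}\Omega^{p-g}.
\]
The group $\Gamma_\x$ is a lattice in $G_\x=(\SO(p-g,q)^\circ)^N$, as $q\geq2$. The integrands are $G_\x$-invariant. The norm of $s_\x$ grows exponentially with the distance to $\D_{V,\x}$. Thus both integrals converge absolutely, and each is the covolume of $\Gamma_\x$ times a constant independent of the lattice. We may therefore replace $\Gamma_\x$ by a torsion-free cocompact lattice, which exists by \cite{Bo2}. Now $s_\x$ is a proper section, transversal to the zero section. We replace $\Th$ by $\Th_c$ as in Proposition \ref{prop:interior}. The identity then says that the pullback of the Thom class is Poincar\'e dual to the zero locus.
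\end{proof}

\paragraph{The Eisenstein series.}
Let $K\subset H(\A_{F,f})$ be a neat open compact subgroup fixing $\varphi_f$. Put
\[
C_K=(H(F)\cap G)\backslash\D_V\times H(\A_{F,f})/K=\bigsqcup_j\Gamma_j\backslash\D_V.
\]
On the component represented by $h_j\in H(\A_{F,f})$ we use the function $\varphi_f(h_j^{-1}\cdot)$. Integrals and intersection numbers on $C_K$ are sums over $j$.

Fix $1\leq g\leq p$ and put $k=m/2$. Define $f\in\Scal(X_\R^g)$ by $\varphi(\x,i1_g)\wedge\Omega^{p-g}=f(\x)\Omega^p$ at $z_0$. Then $f$ has weight $k$ at every place, and $f(0)=1$. Let $\omega$ be the Weil representation, and put
\[
J(\tilde g)=\int_{H(F)\backslash H(\A_F)}\sum_{\x\in V^g}\omega(\tilde g)(f\otimes\varphi_f)(h^{-1}\x)\,dh,
\]
where the measure has total mass one and $\tilde g$ lies in the real metaplectic group. By real approximation, $J$ is the function of weight $k$ on this group that corresponds to
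\[
\Bigl(\int_{C_K}\Omega^p\Bigr)^{-1}\int_{C_K}\Theta(\tu,\varphi_f)\wedge\Omega^{p-g}.
\]
So it converges, and it is holomorphic by Proposition \ref{prop:allcoeff}.

Put $s_0=k-\frac{g+1}2\geq\frac12$. Let $\Phi(s)$ be the standard section of the Siegel degenerate principal series with $\Phi(\tilde g,s_0)=\omega(\tilde g)(f\otimes\varphi_f)(0)$. Its real components are the normalized sections of weight $k$. Let $E(\tilde g,s)$ be its Siegel Eisenstein series, continued meromorphically in $s$. We define $E^{(g)}(\tu,\varphi_f)$ as the function on $\HH_g^N$ corresponding to $E(\tilde g,s_0)$. We show below that this value exists.

We use three classical facts on the Fourier coefficient $E_T$ for $\det T\neq0$; see \cite{Sh1,Sh2,Sh3} for the first two and \cite{Si,We1,We2} for the third.
\begin{enumerate}
\item[(E1)] $E_T$ is a product of local Whittaker functions, each entire in $s$. The product over the good places is holomorphic at $s_0$, with one exception. If $m-g=2$ and $-\det V\det(2T)$ is a square in $F$, it has at most a simple pole.
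\item[(E2)] The factor at a real place where $T$ is not positive definite vanishes at $s_0$.
\item[(E3)] (Siegel's mass formula.) If $T$ is totally positive definite, then $E_T(\tilde g,s_0)=J_T(\tilde g)$.
\end{enumerate}
Fact (E3) concerns a single Fourier coefficient, and does not need Weil's convergence condition. Indeed, the local factors at $s_0$ are the integrals of the local Schwartz functions over the variety $Q(\x)=T$ against its gauge form, up to Weil indices whose product is $1$. If this variety has no rational point, both sides vanish by the Hasse--Minkowski theorem. Otherwise it is $\SO(V)/\SO(\x^\perp)$, both groups have Tamagawa number $2$, and unfolding $J_T$ gives the formula. When $m-g=2$, the stabilizer is the norm one torus of a CM extension, and the same convergence factors occur on both sides.

\paragraph{Singular forms.}
It remains to exclude a difference supported on singular $T$. We use a standard idea from the theory of singular forms, compare \cite{Re,KR}. Fix a real place $\sigma$. In $\mathfrak{sp}_{2g}(\C)$, consider the nilradical $\mathfrak n$ of the Siegel parabolic and the spaces $\p^\pm$ of raising and lowering operators. Each is abelian and is identified with symmetric matrices. Let $\Delta_{\mathfrak n}$ and $\Delta^\pm$ be the corresponding determinants in the enveloping algebra at $\sigma$. The Cayley transform conjugates $\Delta_{\mathfrak n}$ to a non-zero multiple of $\Delta^+$.

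\begin{lem}\label{lem:singular}
Let $\phi$ be a smooth function on the real metaplectic group, left invariant under a congruence subgroup. If its non-singular Fourier coefficients vanish, then $\Delta^+\phi=0$ for the right action.
\end{lem}

\begin{proof}
Acting on the left, $\Delta_{\mathfrak n}$ multiplies the $T$-th coefficient by a constant times $\det T_\sigma$. So it kills $\phi$, and so do its conjugates under the congruence subgroup. That subgroup is Zariski dense in $\Sp_{2g}(\C)$. Hence every conjugate of $\Delta_{\mathfrak n}$ kills $\phi$ on the left. The right action of $\Delta^+$ at $\tilde g$ is, up to sign, the left action of $\operatorname{Ad}(\tilde g)\Delta^+$.
\end{proof}

\begin{prop}\label{prop:SW}
The series $E(\tilde g,s)$ is holomorphic at $s_0$, and $E(\tilde g,s_0)=J(\tilde g)$.
\end{prop}

\begin{proof}
We first check that every non-singular $E_T$ is holomorphic at $s_0$ with value $J_T$. For $T$ totally positive definite this is (E1) and (E3). For the other non-singular $T$ we have $J_T=0$ by Proposition \ref{prop:allcoeff}, and $E_T$ vanishes at $s_0$ by (E1) and (E2). This includes the exceptional case of (E1). There $\det T$ is totally negative, because $\det V$ is totally positive. So all $N\geq2$ real factors vanish, and they outweigh the simple pole.

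The operator $\Delta^-\Delta^+$ commutes with the maximal compact subgroup. On a vector of scalar weight $k$ killed by $\p^-$, it acts by
\[
c=c_g\prod_{j=0}^{g-1}\Bigl(k-\frac j2\Bigr),
\]
where $c_g\neq0$ depends only on $g$ and on the normalizations. This is Cayley's identity; see \cite{FK}. As $k\geq\frac g2+1$, we have $c\neq0$. In particular $\Delta^-\Delta^+J=cJ$.

The weight $k$ occurs once in the degenerate principal series. So $\Delta^-\Delta^+\Phi(s)=c(s)\Phi(s)$ for a polynomial $c(s)$, and the same equation holds for $E(\cdot,s)$. The section $\Phi_\sigma(s_0)$ corresponds to the constant function on $\HH_g$, so it is killed by $\p^-$. Hence $c(s_0)=c$.

If $E$ had a pole at $s_0$, its leading Laurent coefficient $\phi$ would satisfy $\Delta^-\Delta^+\phi=c\phi$, and its non-singular Fourier coefficients would vanish. Lemma \ref{lem:singular} would give $\phi=0$, a contradiction. So $E$ is holomorphic at $s_0$. The same argument applied to $\phi=E(\cdot,s_0)-J$ gives the equality.
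\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
On $\HH_g^N$, the first equality is Proposition \ref{prop:SW}. The second is Proposition \ref{prop:allcoeff}, summed over the components of $C_K$. Now put $\tu=(\tau,\dots,\tau)$ and collect the vectors of norm $n$.
\end{proof}

\section{Quadratic fields and angles of geodesics}

We end with the classical meaning of Theorem \ref{thmB} for $N=2$ and $k=1$. The map
\[
(x,x')\longmapsto\begin{pmatrix}x_1&x_2\\-x_2'&x_1'\end{pmatrix}
\]
identifies $X_\R$ with the space of $2\times2$ matrices with the determinant form. Then $\D=\HH\times\HH$, the space $\D_H$ is the product of two copies of the imaginary axis, and $\D_\x$ is the graph of the M\"obius transformation $\x$. A point $z$ of $\D_\x\cap\D_H$ is a crossing of the imaginary axis with its image under $\x$.

Put $\nu_i=x_ix_i'$. The angle $\theta_z$ between these two oriented geodesics satisfies
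\[
\cos\theta_z=\frac{\nu_1-\nu_2}{\nu_1+\nu_2}.
\]
Indeed, the action of the torus and of scalars reduces this to the case of a rotation matrix. The solution of \eqref{eq:RC} of degree $j$ is $R=(\nu_1+\nu_2)^jP_j(\frac{\nu_1-\nu_2}{\nu_1+\nu_2})$, where $P_j$ is the Legendre polynomial. Write $\epsilon_z=\varphi_f(\x)\sgn\N(x)$ for the weighted sign of a crossing. For $j\geq1$, Theorem \ref{thmB} says that
\[
\sum_{n>0}n^j\Bigl(\sum_{z\in C_n(\varphi_f)\cap C}\epsilon_zP_j(\cos\theta_z)\Bigr)e^{2\pi in\tau}
\]
is the $j$-th Rankin--Cohen bracket of $E_1(\tau_1,\tau_2,\varphi_f)$, a modular form of weight $2+2j$. The identity of Darmon--Pozzi--Vonk belongs to the case $j=0$, where the angles are not seen.

\end{document}
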